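\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\js}{\mathbf{j}_*}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\EB}{E^{Bog}}
\newcommand{\K}{\mathscr{K}}

\begin{document}
\title{A short construction of the ground state of the three-modes Bogoliubov Hamiltonian and of its convergent expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pizzo constructed the ground state of the particle number preserving Bogoliubov Hamiltonian with three interacting modes by a flow of Feshbach-Schur maps, and expanded it in the bare operators. His results cover the mean field regime in every dimension, and arbitrarily large boxes at large fixed density in dimension $d\geq3$. We give a short and self-contained proof. The whole flow is controlled by one induction, whose step is the Cauchy-Schwarz inequality in $\mathbb{R}^2$, and the expansion is a single geometric series. The proof gives explicit constants, a larger bound on the spectral gap, and the rate $1/N$ for the ground state energy.
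\end{abstract}

\noindent\textbf{Summary of contents}
\begin{itemize}
\item Sections \ref{intro} and \ref{model} review earlier work, define the Hamiltonian and split it into finite tridiagonal matrices.
\item Section \ref{flow} describes the flow and proves that it is well defined. The main theorem is stated in Section \ref{statement}.
\item Section \ref{ground} treats the ground state energy, the gap, the ground state vector and its expansion.
\item Section \ref{appendix} is an Appendix with the energy of a trial vector.
\end{itemize}

\section{Introduction: three interacting modes in a box}\label{intro}

We consider $N$ bosons in a periodic box of side $L$ in $d$ dimensions, at density $\rho=N/L^d$. In Bogoliubov's approximation \cite{Bo} the interaction moves pairs of particles between the zero mode and two modes of opposite momenta. This paper is about the case where only one such couple of modes interacts. The ratio $\epsilon$ of its kinetic energy to its coupling is of order $L^{-2}$, so a large box means strong coupling.

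For the full Hamiltonian in the mean field regime, Bogoliubov's excitation spectrum was established by Seiringer \cite{Se}, and then in greater generality in \cite{GS} and \cite{LNSS}. Derezi\'nski and Napi\'orkowski \cite{DN} allow the box to grow, provided the density grows like a power of $L$. Corrections to Bogoliubov theory in the mean field regime are derived in \cite{BPS} and \cite{NN}. These works compare the system with a quadratic Hamiltonian, and they do not cover large boxes at fixed density.

Pizzo \cite{Pi1} took another route. He applied the Feshbach-Schur map (see \cite{BFS}) repeatedly, eliminating states in decreasing order of the occupation of the two nonzero modes. This yields the ground state of the three-modes Hamiltonian, a spectral gap, and an expansion in the bare operators. The construction is extended to many modes in \cite{Pi2} and to the full Hamiltonian in \cite{Pi3}. We know of no other proof of the results of \cite{Pi1} in their full range.

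The proof in \cite{Pi1} has four long parts: a lower bound for a nonlinear recursion, an upper bound for a second recursion, a combinatorial re-expansion of nested Neumann series, and a three-stage comparison with an exact solution. We replace the first by Lemma \ref{key}. The other three are not needed: a trial vector locates the energy, a monotonicity gives the gap, and the expansion follows from Lemma \ref{key} again. No result of \cite{Pi1} is used. The ideas that we borrow are listed in Section \ref{features}.

\section{The Hamiltonian and its invariant chains}\label{model}

Let $N\geq2$ be even, and let $\mathcal{F}^N$ be the $N$-particle subspace of the bosonic Fock space over the box. For $\bj\in\mathbb{Z}^d$, the operators $a^*_{\bj}$, $a_{\bj}$ create and annihilate a particle of momentum $k_{\bj}=2\pi\bj/L$. Fix $\js\neq\bz$ and $\phi>0$, the Fourier component of the potential at $\pm\js$. Put
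\[
k^2:=k_{\js}^2,\qquad \epsilon:=k^2/\phi,\qquad \Delta_0:=(2\pi/L)^2\leq k^2 .
\]
The three-modes Bogoliubov Hamiltonian, called $H^{Bog}_{\js}$ in \cite{Pi1}, is the operator
\begin{equation}
H:=T+\hat H^0+W+W^*
\end{equation}
on $\mathcal{F}^N$, where
\begin{gather*}
T:=\sum_{\bj\neq\pm\js}k_{\bj}^2a^*_{\bj}a_{\bj},\qquad
W:=\frac{\phi}{N}\,a^*_{\bz}a^*_{\bz}a_{\js}a_{-\js},\\
\hat H^0:=\Big(k^2+\phi\frac{a^*_{\bz}a_{\bz}}{N}\Big)\big(a^*_{\js}a_{\js}+a^*_{-\js}a_{-\js}\big).
\end{gather*}
It is a bounded perturbation of the kinetic energy, so its spectrum is discrete. The Bogoliubov energy is
\begin{equation}
\EB:=-\phi\alpha,\qquad \alpha:=1+\epsilon-\sqrt{\epsilon^2+2\epsilon}.
\end{equation}
Throughout the paper we assume $0<\epsilon\leq1/112$. Then
\begin{equation}\label{alpha}
\alpha+\frac1\alpha=2+2\epsilon,\qquad (1-\alpha)^2=2\alpha\epsilon,\qquad \frac78\leq\alpha<1 .
\end{equation}

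A \emph{configuration} is a family $\nu=(\nu_{\bj})$ of occupation numbers with sum $N$. We identify it with the corresponding unit vector. The configurations form an orthonormal basis of $\mathcal{F}^N$. Define
\[
x=x(\nu):=\frac{\nu_{\bz}}{N},\qquad n=n(\nu):=\frac{\nu_{\js}+\nu_{-\js}}{2}.
\]
Thus $n\in\{0,\frac12,1,\dots\}$ and $0\leq x\leq1-2n/N$. The operator $T+\hat H^0$ is diagonal in this basis, with entries
\begin{equation}
h(\nu):=T(\nu)+2n\phi(\epsilon+x).
\end{equation}
If $\nu_{\bz}\leq1$, then $W^*\nu=0$ and we set $b(\nu):=0$. Otherwise let $\nu'$ be obtained from $\nu$ by moving two particles out of the zero mode, one to each of $\pm\js$. Then $x(\nu')=x-2/N$, $n(\nu')=n+1$, and $W^*\nu=b(\nu)\nu'$ with
\begin{equation}\label{b}
b(\nu):=\phi\sqrt{x\big(x-\tfrac1N\big)(\nu_{\js}+1)(\nu_{-\js}+1)}\;\leq\;\phi\big(x-\tfrac1{2N}\big)(n+1).
\end{equation}
The bound is the inequality between the geometric and the arithmetic mean, used twice.

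The map $\nu\mapsto\nu'$ is injective, so the configurations split into maximal finite \emph{chains} $\nu,\nu',\nu'',\dots$. Each chain spans an invariant subspace on which $T$ is constant and $H$ is a tridiagonal matrix.

\medskip
\noindent\textbf{Notation}
\begin{enumerate}
\item $\eta$ is the configuration with all particles in the zero mode, and $P_\eta:=|\eta\rangle\langle\eta|$.
\item The chain of $\eta$ is $\eta_0=\eta,\eta_1,\dots,\eta_{N/2}$. The values of $x,h,b$ at $\eta_n$ are written $x_n,h_n,b_n$. In particular $x_n=1-2n/N$.
\item A function of $\nu$ and the corresponding diagonal operator have the same symbol.
\end{enumerate}

\section{Multi-scale analysis in the occupation numbers}\label{flow}

\subsection{Feshbach-Schur projections and Hamiltonians}

For even $i$ with $0\leq i\leq N$, let $Q_i$ project onto the configurations with $2n\in\{N-i,N-i-1\}$. Let $Q_{>i}$ be the sum of the $Q_l$ with $l>i$. For $i\leq N-2$ these are the projections $Q^{(i,i+1)}_{\js}$ and $Q^{(>i+1)}_{\js}$ of \cite{Pi1}. The range of $Q_N$ is spanned by the configurations with $n=0$.

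For complementary projections $P,\overline P$, the Feshbach-Schur map is
\[
K\longmapsto PKP-PK\overline P\,(\overline PK\overline P)^{-1}\,\overline PKP .
\]
We call it well defined when $\overline PK\overline P$ has a bounded inverse on the range of $\overline P$. The off-diagonal blocks will always be bounded.

\subsubsection{Outline of the flow}

Let $z<0$ and $\K^{(-2)}(z):=H-z$. For $i=0,2,\dots,N-2$, define $\K^{(i)}(z)$ as the image of $\K^{(i-2)}(z)$ under the map with $P=Q_{>i}$ and $\overline P=Q_i$. A last step, with $P=P_\eta$ and $\overline P=Q_N-P_\eta$, defines $\K^{(N)}(z)$. These operators are expressed through $R_i(z):=Q_i(T+\hat H^0-z)^{-1}$ and
\begin{equation}\label{Gamma}
\Gamma_0:=0,\qquad \Gamma_{i+2}:=WR_i\sum_{l=0}^\infty(\Gamma_iR_i)^l\,W^*,\qquad f(z):=-z-\langle\eta,\Gamma_N(z)\eta\rangle .
\end{equation}

On each chain the flow is Gaussian elimination, starting from the far end. We therefore study the following numbers, defined by recursion on $\nu_{\bz}$:
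\begin{equation}\label{rec}
D(\nu;z):=h(\nu)-z-g(\nu;z),\qquad
g(\nu;z):=\begin{cases}0&\text{if }\nu_{\bz}\leq1,\\[2pt] b(\nu)^2/D(\nu';z)&\text{if }\nu_{\bz}\geq2.\end{cases}
\end{equation}

\subsubsection{Features of the strategy and sources}\label{features}

To see the mechanism, take $\phi=1$ and formally set $N=\infty$. On the chain of $\eta$ the recursion becomes
\[
g_n=\frac{(n+1)^2}{D_{n+1}},\qquad D_n=\Big(\alpha+\frac1\alpha\Big)n-z-g_n .
\]
For $\sigma>0$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
(n+1)^2\leq(\alpha n+\sigma)\Big(\frac n\alpha+\frac1\sigma\Big).
\end{equation}
So an affine lower bound on $D_{n+1}$ gives an affine upper bound on $g_n$, and hence an affine lower bound on $D_n$. The choice $\sigma=\alpha$ closes this induction at $z=\EB$. The main point is that $\sigma=1$ closes it at $z=\EB+2k^2$, which leaves room for the ground state energy and for the gap above it. No expansion in $\epsilon$ is involved.

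The flow, its reduction to a scalar recursion, and formula \eqref{gs} below are due to Pizzo. The exact solution in \cite[Lemma 5.5]{Pi1} is, in other variables, the equality case $\sigma=\alpha$ of \eqref{CS}. Monotonicity in the zero-mode occupation, which we use for the gap, appears in the proof of \cite[Lemma 3.3]{Pi1}. The case $\sigma=\alpha$ is also a form of the usual completion of the square; see \cite[Theorem 6.3]{LS} and \cite[Section 3]{Se}. Proving positivity of a tridiagonal matrix by splitting its diagonal in two is the classical method of chain sequences \cite{Wa}. Our trial vector is a truncation of Bogoliubov's pair state, and \eqref{BW} is the Brillouin-Wigner series.

\subsubsection{Statement of the results and comparison of the assumptions}\label{statement}

\begin{theorem}\label{main}
Let $d\geq1$, let $N\geq2$ be even, and let $0<\epsilon\leq1/112$. Put $z_*:=\inf\operatorname{spec}H$.
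\begin{enumerate}
\item[a)] For $z\leq\EB+2k^2$ and $i=0,2,\dots,N-2$, the operator $\K^{(i)}(z)$ is well defined, and
\begin{equation}\label{K}
\K^{(i)}(z)=Q_{>i}(H-z)Q_{>i}-\Gamma_{i+2}(z).
\end{equation}
The series in \eqref{Gamma} converge in norm, with
\[
\|\Gamma_iR_i\|=\|R_i^{1/2}\Gamma_iR_i^{1/2}\|\leq\frac{3}{2(3-1/\alpha)}\leq\frac{21}{26}.
\]
\item[b)] The ground state energy satisfies $0\leq z_*-\EB\leq\phi/(N\sqrt\epsilon)$.
\end{enumerate}
Assume in addition that
\begin{equation}\label{cond}
N\epsilon^{3/2}\geq1 .
\end{equation}
\begin{enumerate}
\item[c)] The only zero of $f$ in $(-\infty,\EB+2k^2]$ is $z_*$. For $z<z_*+\Delta_0$ the last step is well defined, and $\K^{(N)}(z)=f(z)P_\eta$. The eigenvalue $z_*$ is simple, and the rest of the spectrum of $H$ lies in $[z_*+\Delta_0,\infty)$.
\item[d)] With $G_i:=(Q_i\K^{(i-2)}(z_*)Q_i)^{-1}Q_i$, the ground state vector is
\begin{equation}\label{gs}
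\psi=\eta+\sum_{n=1}^{N/2}(-G_{N-2n}W^*)\cdots(-G_{N-4}W^*)(-G_{N-2}W^*)\,\eta .
\end{equation}
The $n$-th term has $n$ factors, and its norm is at most $\sqrt n\,\alpha^{n-1}$.
\item[e)] For $m\geq0$ define
\begin{equation}\label{BW}
\psi_m(z):=\sum_{l=0}^m\Big[-\frac{1-P_\eta}{\hat H^0-z}\,(W+W^*)\Big]^l\eta,\qquad
r_m:=\frac{5}{\epsilon^{3/2}}\Big(1-\frac{\epsilon^{3/2}}4\Big)^m .
\end{equation}
Then
\begin{equation}\label{err}
\|\psi-\psi_m(z_*)\|\leq r_m,\qquad \|\psi-\psi_m(\EB)\|\leq r_m+\frac{\|\psi\|}{2N\epsilon^{3/2}} .
\end{equation}
\end{enumerate}
\end{theorem}

The theorem contains the five results listed in \cite[Section 3.1.3]{Pi1}, as we now check. In all limits $\js$ and $\phi$ are fixed.
\begin{enumerate}
\item \emph{The flow.} In \cite[Theorem 3.1]{Pi1} it is constructed for $z\leq\EB+\sqrt{2+\epsilon}\,k^2$, for small $\epsilon$ and $N\geq\epsilon^{-p}$ with $p>11/8$. Part a) has a larger range of $z$ and needs no relation between $N$ and $\epsilon$.

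\item \emph{The fixed point.} The hypotheses of \cite[Theorem 4.1]{Pi1} require $1/N$ to be at most a small multiple of $\epsilon^{3/2}$, so they imply \eqref{cond}. Under \eqref{cond}, part b) gives $z_*\leq\EB+k^2$. The bound obtained there is $z_*<\EB+\frac{2\sqrt2+3}{6}\sqrt{2+\epsilon}\,k^2$, which is weaker.

\item \emph{The last step, the gap and the ground state.} Condition \eqref{cond} reads
\[
\rho\geq\phi^{3/2}(2\pi|\js|)^{-3}L^{3-d}.
\]
It holds in the mean field regime ($L$ fixed, $N$ large) for every $d$. For $d\geq3$ it holds for all $L\geq1$ at one large density. So parts b)--d) give \cite[Lemma 4.4 and Corollary 4.6]{Pi1}, where the lower bounds on the gap are at most $\Delta_0/2$.

\item \emph{The energy.} In the mean field regime, \cite[Lemma 5.5]{Pi1} gives $|z_*-\EB|=\mathcal{O}(N^{-\beta})$ for every $\beta<1$, and part b) gives $\mathcal{O}(N^{-1})$. In a large box part b) gives $\mathcal{O}(\rho^{-1}L^{1-d})$. This tends to zero at fixed density for all $d\geq2$.

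\item \emph{The expansion.} The vector $\psi_m(\EB)$ is a finite sum of products of $W$, $W^*$ and $(\hat H^0-\EB)^{-1}$ applied to $\eta$. The projection $1-P_\eta$ only discards the products that return to $\eta$. By d), $\|\psi\|$ is bounded uniformly in $N$. Hence in the mean field limit \eqref{err} gives any prescribed precision with $m$ independent of $N$, as in \cite[Section 4.4.3]{Pi1}.
\end{enumerate}
We do not reprove the auxiliary estimates of \cite{Pi1} that our argument bypasses, and we make no claim about the many-mode results of \cite{Pi2,Pi3}.

\subsection{Control of the flow}

From now on we measure energies in units of $\phi$. Thus $\phi=1$, $k^2=\epsilon$, $\Delta_0\leq\epsilon$ and $\EB=-\alpha$. For $\sigma\in\{\alpha,1\}$ set $z_\sigma:=1/\alpha-\sigma-1/\sigma$. By \eqref{alpha},
\begin{equation}\label{zsigma}
z_\alpha=\EB,\qquad z_1=\frac1\alpha-2=\EB+2\epsilon\leq-\frac67 .
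\end{equation}

\begin{lemma}\label{key}
Let $\sigma\in\{\alpha,1\}$ and $z\leq z_\sigma$. Then the recursion \eqref{rec} is well defined, and for every configuration $\nu$
\begin{align}
0\leq g(\nu;z)&\leq x(\alpha n+\sigma),\label{gbound}\\
D(\nu;z)&\geq\Big(x+\frac3{2N}\Big)\Big(\frac{n-1}\alpha+\frac1\sigma\Big).\label{Dbound}
\end{align}
In particular, $D(\nu;z)>0$ whenever $n>0$.
\end{lemma}

\begin{proof}
We first show that \eqref{gbound} implies \eqref{Dbound} for the same $\nu$. By $T\geq0$, \eqref{gbound} and \eqref{alpha},
\[
D(\nu;z)\geq2n(\epsilon+x)-z_\sigma-x(\alpha n+\sigma)
=x\Big(\frac{n-1}\alpha+\frac1\sigma\Big)+(1-x)(2n\epsilon-z_\sigma).
\]
Since $1-x\geq2n/N$ and $1/\sigma\leq1/\alpha\leq8/7$, the last term is at least
\[
\frac{2n}N\cdot\frac67\;\geq\;\frac3{2N}\cdot\frac n\alpha\;\geq\;\frac3{2N}\Big(\frac{n-1}\alpha+\frac1\sigma\Big).
\]
This gives \eqref{Dbound}. Its right side is positive for $n\geq1/2$.

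We prove \eqref{gbound} by induction on $\nu_{\bz}$. It is trivial for $\nu_{\bz}\leq1$. For $\nu_{\bz}\geq2$, the bound \eqref{Dbound} at $\nu'$ reads $D(\nu';z)\geq(x-\frac1{2N})(\frac n\alpha+\frac1\sigma)>0$. Together with \eqref{b} it gives
\begin{equation}\label{ratio}
\frac{b(\nu)}{D(\nu';z)}\leq\frac{n+1}{n/\alpha+1/\sigma}.
\end{equation}
Multiply by $b(\nu)\leq x(n+1)$ and apply \eqref{CS} to obtain \eqref{gbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
For $z\leq z_1$ put $\gamma(\nu;z):=g(\nu;z)/(h(\nu)-z)\geq0$. For $n\geq1/2$, Lemma \ref{key} with $\sigma=1$ gives
\begin{equation}\label{gammabound}
\gamma(\nu;z)\leq\frac{x(n+1)}{2nx+|z_1|}\leq\frac{n+1}{2n+|z_1|}\leq\frac3{2(1+|z_1|)}\leq\frac{21}{26}.
\end{equation}

We show by induction that $\Gamma_i=gQ_i$ and $\K^{(i-2)}=Q_{>i-2}(H-z)Q_{>i-2}-\Gamma_i$. This holds for $i=0$, because $\nu_{\bz}\leq1$ on the range of $Q_0$. Suppose it holds for some $i\leq N-2$. Since $W$ lowers $2n$ by two,
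\[
Q_i\K^{(i-2)}Q_i=DQ_i,\qquad Q_{>i}\K^{(i-2)}Q_i=WQ_i,\qquad \Gamma_iR_i=\gamma Q_i .
\]
By \eqref{gammabound}, the series $R_i\sum_l(\Gamma_iR_i)^l$ converges in norm to the inverse of $DQ_i$. So the next step is well defined and yields \eqref{K}. Finally, $\Gamma_{i+2}=WD^{-1}Q_iW^*=gQ_{i+2}$ by \eqref{rec}.
\end{proof}

For $i=N-2$ this gives
\begin{equation}\label{last}
\K^{(N-2)}(z)=D(z)Q_N,\qquad f(z)=D(\eta;z).
\end{equation}

\section{Construction of the ground state}\label{ground}

Let $z\leq z_1$. By Lemma \ref{key}, $D$ is positive on the range of $W^*$. The recursion \eqref{rec} says that $T+\hat H^0-z=D+WD^{-1}W^*$. Hence, on every chain,
\begin{equation}\label{UDU}
H-z=U^*DU,\qquad U:=1+D^{-1}W^* .
\end{equation}
The matrix $U$ is triangular with unit diagonal, so it is invertible. In particular, $\ker(H-z)=U^{-1}\ker D$ on every chain. This is all the isospectrality we need.

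\subsection{Ground state energy and fixed point}

Let $\hat z$ be the lowest eigenvalue of $H$ on the chain of $\eta$.

\begin{proof}[Proof of Theorem \ref{main} b)]
With $\sigma=\alpha$, the bound \eqref{Dbound} gives $D(\nu;\EB)\geq0$ for all $\nu$. So $H\geq\EB$ by \eqref{UDU}. For an upper bound on $\hat z$ we use the trial vector $\sum_n(-\alpha)^n\eta_n$, whose energy is estimated in Lemma \ref{trial}. Together,
\begin{equation}\label{energy}
\EB\leq z_*\leq\hat z\leq\EB+\frac1{N\sqrt\epsilon},
\end{equation}
which proves b).
\end{proof}

For the rest of Section \ref{ground} assume \eqref{cond}. Then
\[
\hat z\leq\EB+\epsilon,\qquad \hat z+\Delta_0\leq z_1,\qquad \epsilon\geq1/N .
\]
By \eqref{UDU}, the matrix $D(\hat z)$ is singular on the chain of $\eta$. Its entries with $n>0$ are positive, so $f(\hat z)=D(\eta;\hat z)=0$.

Induction in \eqref{rec} shows that each $g(\nu;z)$ is nondecreasing in $z\leq z_1$. Therefore $f(z)=-z-g(\eta;z)$ is strictly decreasing there, $\hat z$ is its only zero, and
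\begin{equation}\label{slope}
f(z)\geq\hat z-z\qquad\text{for }z\leq\hat z .
\end{equation}

\subsection{Last step and spectral gap}

\begin{lemma}\label{spect}
Let $z<\hat z+\Delta_0$, and let $\nu\neq\eta$ be a configuration with $n(\nu)=0$. Then $D(\nu;z)\geq\hat z+\Delta_0-z$.
\end{lemma}

\begin{proof}
Some particle of $\nu$ lies outside the three modes, so $T(\nu)\geq\Delta_0$. Put $t:=T(\nu)-z>0$, and note that $-t<\hat z$. We compare the chain $\nu^{(0)}=\nu,\nu^{(1)},\dots$ at the spectral parameter $z$ with the chain of $\eta$ at the spectral parameter $-t$.

In both chains the $n$-th configuration has $n$ particles in each of the modes $\pm\js$. In both, $h$ minus the spectral parameter equals $t+2n(\epsilon+x)$. So, except at the end of a chain, \eqref{rec} gives $\gamma=w_n(x)/(1-\gamma')$. Here $\gamma'$ is the value of $\gamma$ at the next configuration, and
\[
w_n(x):=\frac{(n+1)^2}{\Big[2n+\dfrac{2n\epsilon+t}{x}\Big]\Big[2n+2+\dfrac{(2n+2)(\epsilon-1/N)+t}{x-1/N}\Big]} .
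\]
We have $\gamma'<1$ by \eqref{gammabound}. Since $\epsilon\geq1/N$, the function $w_n$ is increasing for $x>1/N$. Moreover $x(\nu^{(n)})\leq x_n$, and $\gamma=0$ at the end of the chain of $\nu$. Downward induction on $n$ now gives $\gamma(\nu^{(n)};z)\leq\gamma(\eta_n;-t)$. Taking $n=0$ and using \eqref{slope}, we find
\[
D(\nu;z)=t\big(1-\gamma(\nu;z)\big)\geq t\big(1-\gamma(\eta;-t)\big)=f(-t)\geq\hat z+t\geq\hat z+\Delta_0-z .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
Let $z<\hat z+\Delta_0$. By \eqref{last}, the operator $\K^{(N-2)}(z)$ is diagonal. By Lemma \ref{spect}, it has a bounded inverse on the range of $Q_N-P_\eta$. So the last step is well defined and gives $f(z)P_\eta$.

By Lemmas \ref{key} and \ref{spect}, $D(\nu;z)>0$ for every $\nu\neq\eta$. Hence, by \eqref{UDU}, $z$ is an eigenvalue of $H$ exactly when $f(z)=0$, and then it is simple. The spectrum of $H$ below $\hat z+\Delta_0$ therefore consists of the simple eigenvalue $\hat z$. In particular $z_*=\hat z$.
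\end{proof}

\subsection{The ground state vector}

\begin{proof}[Proof of Theorem \ref{main} d)]
At $z=z_*$ the kernel of $D$ is spanned by $\eta$. So the ground state is
\[
\psi=U^{-1}\eta=\sum_{n=0}^{N/2}(-D^{-1}W^*)^n\eta=\sum_{n=0}^{N/2}(-1)^n\Big[\prod_{l=0}^{n-1}\frac{b_l}{D(\eta_{l+1};z_*)}\Big]\eta_n .
\]
This is \eqref{gs}, because $G_i=D^{-1}Q_i$. By \eqref{ratio} with $\sigma=1$, the factor with index $l$ is at most $\alpha(l+1)/(l+\alpha)$. This equals $1$ for $l=0$. For $l\geq1$ it is at most $\alpha\sqrt{(l+1)/l}$, since $(l+\alpha)^2\geq l(l+1)$. For $n\geq1$ the product is therefore at most $\sqrt n\,\alpha^{n-1}$.
\end{proof}

\subsection{Convergent expansion in the bare operators}

Let $\mathcal{H}_+$ be the span of $\eta_1,\dots,\eta_{N/2}$. Let $V_+$ and $H_+=\hat H^0+V_+$ be the compressions of $W+W^*$ and of $H$ to $\mathcal{H}_+$.

\begin{lemma}\label{form}
We have $H_+\geq\EB+2\epsilon$. Moreover, for $\EB\leq z\leq\EB+\epsilon$,
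\[
\pm V_+\leq q\,(\hat H^0-z)\quad\text{on }\mathcal{H}_+,\qquad q:=1-\epsilon^{3/2}/4 .
\]
\end{lemma}

\begin{proof}
Let $u=\sum_{n\geq1}u_n\eta_n$. For $n<N/2$ we have $b_n^2=g(\eta_n;z_1)D(\eta_{n+1};z_1)$, so
\[
2b_n|u_n||u_{n+1}|\leq g(\eta_n;z_1)|u_n|^2+D(\eta_{n+1};z_1)|u_{n+1}|^2 .
\]
Sum over $n$, and use $g+D=h-z_1$ and $D(\eta_1;z_1)>0$. This gives
\begin{equation}\label{V}
|\langle u,V_+u\rangle|\leq\sum_{n\geq1}(h_n-z_1)|u_n|^2,
\end{equation}
which proves the first claim.

The left side of \eqref{V} does not depend on $\epsilon$, and we have used only Lemma \ref{key}, which holds for all $0<\epsilon\leq1/112$. Letting $\epsilon\to0$ shows that \eqref{V} also holds with the coefficients $2nx_n+1$. Average the two bounds with weights $1-\sqrt\epsilon/2$ and $\sqrt\epsilon/2$. The resulting coefficients are
\[
h_n-z_1-n\epsilon^{3/2}+\frac{\sqrt\epsilon}2\Big(\frac1\alpha-1\Big)\leq h_n-z-n\epsilon^{3/2},
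\]
because $(1/\alpha-1)^2=2\epsilon/\alpha\leq4\epsilon$ and $z\leq z_1-\epsilon$. Finally $h_n-z\leq2n(1+\epsilon)+1\leq4n$, so the right side is at most $q(h_n-z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} e)]
Let $z\in\{\EB,z_*\}$, and let $R:=(\hat H^0-z)^{-1}$ on $\mathcal{H}_+$. For $l\geq1$, the $l$-th term of \eqref{BW} is
\[
(-1)^lR^{1/2}\big(R^{1/2}V_+R^{1/2}\big)^{l-1}R^{1/2}W^*\eta .
\]
We have $\|R\|\leq7/6$ by \eqref{zsigma}, and $\|W^*\eta\|\leq1$. By Lemma \ref{form} this term has norm at most $\frac76q^{l-1}$. So the series converges to
\[
\psi_\infty(z):=\eta-(H_+-z)^{-1}W^*\eta,
\]
and $\|\psi_\infty(z)-\psi_m(z)\|\leq\frac76q^m/(1-q)\leq r_m$.

Projecting $(H-z_*)\psi=0$ onto $\mathcal{H}_+$ gives $(H_+-z_*)(\psi-\eta)=-W^*\eta$. Hence $\psi=\psi_\infty(z_*)$, which proves the first bound in \eqref{err}. The same equation gives
\[
(H_+-\EB)\big(\psi-\psi_\infty(\EB)\big)=(z_*-\EB)(\psi-\eta).
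\]
By Lemma \ref{form} and \eqref{energy}, $\|\psi-\psi_\infty(\EB)\|\leq\|\psi\|/(2N\epsilon^{3/2})$. The second bound in \eqref{err} follows.
\end{proof}

\section{Appendix}\label{appendix}

The following computation was used in \eqref{energy}. It does not need \eqref{cond}.

\begin{lemma}\label{trial}
The vector $u:=\sum_{n=0}^{N/2}(-\alpha)^n\eta_n$ satisfies $\langle u,(H-\EB)u\rangle\leq\|u\|^2/(N\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
With $b_{-1}:=0$ we have $\langle u,(H+\alpha)u\rangle=\sum_{n=0}^{N/2}\alpha^{2n}e_n$, where
\[
e_n:=h_n+\alpha-\alpha b_n-b_{n-1}/\alpha .
\]
For $0\leq n\leq N/2$, the definition of $b$ gives $b_n\geq(n+1)(x_n-\frac1N)$ and $b_{n-1}\geq n(x_n+\frac1N)$. With \eqref{alpha} and $1-x_n=2n/N$ we obtain
\[
e_n\leq(1-x_n)(2n\epsilon+\alpha)+\frac{\alpha(n+1)-n/\alpha}N\leq\frac{4\epsilon n^2+2n+1}N .
\]
The right side increases with $n$. So its mean with the weights $\alpha^{2n}$ over $n\leq N/2$ is at most its mean over all $n\geq0$. For the full geometric distribution, the mean of $n^2$ is $\alpha^2(1+\alpha^2)/(1-\alpha^2)^2$ and the mean of $2n+1$ is $(1+\alpha^2)/(1-\alpha^2)$. Using $(1-\alpha)^2=2\alpha\epsilon$, we get
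\[
N\,\frac{\langle u,(H+\alpha)u\rangle}{\|u\|^2}\leq\frac{2\alpha(1+\alpha^2)}{(1+\alpha)^2}+\frac{1+\alpha^2}{1-\alpha^2}\leq1+\frac1{1-\alpha}=1+\frac1{\sqrt{2\alpha\epsilon}}\leq\frac1{\sqrt\epsilon}.
\]
The last step holds because $\sqrt{1/112}+\sqrt{4/7}<1$.
\end{proof}

\end{document}
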